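\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\lc}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Length of local cohomology in prime characteristic]
{The length of local cohomology modules of polynomial rings in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary ideal $I$ of a polynomial ring $R$ over a field of characteristic $p>0$, we identify the $D$-submodules and the $F$-submodules of $\lc^j_I(R)$ with explicit families of subspaces of one finite-dimensional vector space. This gives exact formulas for both lengths, with no hypothesis on the singularities of $R/I$. We also find the largest possible length when the degrees of the generators of $I$ are bounded. Finally, we show that the dimensions of Frobenius stable parts do not bound the length, which answers questions of Katzman--Ma--Smirnov--Zhang and of Hunter--Witt.
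\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a polynomial or power series ring in $x_1,\dots,x_n$ over a field $k$ of characteristic $p>0$, let $\m=(x_1,\dots,x_n)$, and let $A=R/I$. Lyubeznik's finiteness theorems \cite{Lyu97,Lyu11} lead to the problem of computing the length $l_D$ of $\lc^j_I(R)$ over the ring $D=D(R,k)$ of $k$-linear differential operators, and its length $l_{F^e}$ as an $F^e$-module.

The basic result is due to Katzman, Ma, Smirnov and Zhang \cite[Theorem 4.3]{KMSZ}. Suppose that $A$ is complete local or graded, reduced, and equidimensional of dimension $d\ge1$, with $c$ minimal primes. If $A$ is $F$-rational away from $\m$, then
\begin{equation}\label{eq:KMSZ}
l_D(\lc^{n-d}_I(R))=\dim_k\lc^d_\m(A)_s+c,
\end{equation}
where the subscript $s$ denotes the Frobenius stable part. Related formulas were found by Bitoun \cite{Bit} for isolated hypersurface singularities and by Switala and Zhang \cite{SZ} for cones over Cohen--Macaulay schemes. Hunter and Witt \cite{HW} constructed composition series for diagonal hypersurfaces. For graded rings with a one-dimensional non-$F$-rational locus, \cite[Theorem 4.8]{KMSZ} gives an upper bound. The case of a larger locus is recorded as open in \cite{WZ} and \cite{HW}.

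Our first result removes every hypothesis on the singularities and on the cohomological degree from the standard graded case of \eqref{eq:KMSZ}. Let $I$ be homogeneous and let $\varphi$ be the Frobenius action on $H=\lc^j_\m(A)$. For $m\ge0$ and a $k$-subspace $U$ of the finite-dimensional space $H_{-m}$, put
\[
T(U)=R_{m(p-1)}\,\varphi(U)\subseteq H_{-m},
\]
where a product of sets means the $k$-span of the products. We call $U$ \emph{persistent} if, after extending scalars to $\overline k$, it lies in the image of $T^e$ for every $e$. Let $\lambda(H_{-m})$ be the greatest length of a chain of persistent subspaces, and let $\lambda_e(H_{-m})$ be the greatest length of a chain of subspaces fixed by $T^e$.

\begin{theorem}[Theorem \ref{thm:graded}]\label{intro:graded}
Let $k$ be any field of characteristic $p$, let $I$ be any homogeneous ideal of $R=k[x_1,\dots,x_n]$, and let $H=\lc^j_\m(R/I)$ for any $j$. Then
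\[
l_D(\lc^{n-j}_I(R))=\dim_kH_s+\lambda(H_{-n}),\qquad
l_{F^e}(\lc^{n-j}_I(R))=\lambda_e(H_0)+\lambda_e(H_{-n}).
\]
\end{theorem}

Thus the term $c$ in \eqref{eq:KMSZ} is replaced by an invariant of a single further graded piece of $H$. Homogeneity can also be dropped, and one obtains the whole lattice of submodules.

\begin{theorem}[Theorem \ref{thm:affine}]\label{intro:affine}
Let $I$ be any ideal of $R=k[x_1,\dots,x_n]$, let $J\subseteq S=k[x_0,\dots,x_n]$ be its homogenization, and let $\n=(x_0,\dots,x_n)$. The $D$-submodules of $\lc^{n-j}_I(R)$ are in order-reversing bijection with the persistent subspaces
\[
U\subseteq\lc^{j+1}_\n(S/J)_{-n-1}\quad\text{such that}\quad x_0U=S_1U.
\]
The $F^e$-submodules correspond to those $U$ for which $T^e(U)=U$.
\end{theorem}

When $k$ is finite or algebraically closed, the periodic points of $T$ already compute the $D$-module length (Corollary \ref{cor:fields}).

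We next consider bounds in terms of degrees. For a polynomial $f$ of degree $d$, \cite[Theorem 3.5]{KMSZ} shows in every characteristic that $l_D(\lc^1_f(R))\le(d+1)^n-1$. In characteristic $p$ we find the optimal bound, for all ideals.

\begin{theorem}[Theorem \ref{thm:degree} and Example \ref{ex:sharp}]\label{intro:degree}
Let $I\subseteq R=k[x_1,\dots,x_n]$ be generated by polynomials of degrees at most $d_1\ge\dots\ge d_t\ge1$. Let $1\le j\le t$, and write
\begin{equation}\label{eq:bs}
\prod_{i=1}^j\bigl((1+z)^{d_i}-1\bigr)=\sum_sb_sz^s .
\end{equation}
Then $l_D(\lc^j_I(R))\le\sum_{s\le n}b_s$. If $k$ is infinite, this bound is attained for all $n$, $j$ and $d_1,\dots,d_t$. In particular,
\[
l_D(\lc^1_f(R))\le\binom d1+\binom d2+\dots+\binom dn\qquad\text{when }\deg f=d.
\]
\end{theorem}

So if $I$ is generated in degrees at most $d$, then $l_D(\lc^j_I(R))\le(2^d-1)^j$, whatever the numbers of variables and generators. The proof also shows that the associated primes of $\lc^j_I(R)$ have height at most $d_1+\dots+d_j$. The bound $d_1+\dots+d_t$ on these heights is a theorem of Y.~Zhang \cite{Zha}.

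Our last result explains why Theorem \ref{intro:graded} has to use more than stable parts. For a prime $P$ of $A$, let $\sigma_P$ be the dimension over $\kappa(P)$ of the stable part of the top local cohomology module of $\widehat{A_P}$. The bound of \cite[Theorem 4.8]{KMSZ} reads $l_D(\lc^{n-d}_I(R))\le\sum_P\sigma_P$. Its authors expected a similar estimate in general, and a precise form is asked for in \cite[Question 2.2.3]{HW}.

\begin{theorem}[Theorem \ref{thm:example}]\label{intro:example}
For every $k$ and every $\nu\ge1$ there are reduced Cohen--Macaulay rings $A=R/I$, both complete local and standard graded, such that
\[
\sum_P\sigma_P=p+2\qquad\text{and}\qquad l_F(\lc^{n-\dim A}_I(R))\ge p+2+\nu .
\]
\end{theorem}

The same construction answers the question at the end of \cite[\S4]{KMSZ} negatively (Corollary \ref{cor:question}). We do not obtain a length formula for arbitrary ideals of power series rings; see Remark \ref{rem:local}.

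Section \ref{sec:prelim} contains background and three lemmas on $D$-submodules. Theorem \ref{intro:degree} is proved in Section \ref{sec:degree}, Theorems \ref{intro:graded} and \ref{intro:affine} in Section \ref{sec:formulas}, and Theorem \ref{intro:example} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $R=k[x_1,\dots,x_n]$ with the standard grading. We write $q=p^e$ and $E=\lc^n_\m(R)$.

\subsection*{$D$-modules and $F$-modules}
The ring $D$ is generated over $R$ by the divided powers $\partial_i^{[t]}=\frac1{t!}\partial^t/\partial x_i^t$. A simple $D$-module has a single associated prime, and we call the height of that prime its \emph{codimension}. Both $D$ and local cohomology commute with extension of $k$. In particular, whether an $R$-submodule is a $D$-submodule can be tested over $\overline k$, and passing to $\overline k$ cannot decrease the number of composition factors of a given codimension.

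Let $F$ be the Frobenius functor and let $M$ be an $F$-module \cite{Lyu97}. We identify $F^e(M)$ with $M$ through the structure isomorphism. Since Frobenius is faithfully flat, $M'\mapsto F(M')$ is then a self-map of the set of $R$-submodules of $M$ which preserves and reflects inclusions. The $F^e$-submodules are the fixed points of its $e$-th iterate. They are $D$-submodules.

Suppose that $k$ is perfect. For any $R$-module $L$, each $v\in F^e(L)$ has a unique expansion
\begin{equation}\label{eq:expansion}
v=\sum_{\alpha\in\{0,\dots,q-1\}^n}x^\alpha\otimes v_\alpha,\qquad v_\alpha\in L,
\end{equation}
and $v$ lies in $F^e(L')$ if and only if all $v_\alpha$ lie in $L'$. If $L$ is graded, then $\deg(x^\alpha\otimes v_\alpha)=|\alpha|+q\deg v_\alpha$. The ring $D$ is the union of the rings $D_e=\End_{R^q}(R)$, and $D_e$ acts on $F^e(L)$ through the left factor. Taking $L=M$ gives the $D$-module structure of $M$ \cite[\S5]{Lyu97}. The following facts are standard; for the last one compare \cite{MZ}.

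\begin{lemma}\label{lem:lattice}
Let $k$ be perfect. An $R$-submodule of an $F$-module $M$ is a $D$-submodule if and only if it lies in the image of $F^e$ for all $e$. The map $F$ is an automorphism of the lattice of $D$-submodules. If $M$ is a graded $F$-module, then its $D$-submodules are graded.
\end{lemma}

\begin{proof}
Since $D_e$ is a matrix ring over $R^q$, the $D_e$-submodules of $F^e(M)$ are exactly the $F^e(M')$. This proves the first assertion. If $M'=F^e(M^{(e)})$ for all $e$, then $M^{(1)}=F^{e-1}(M^{(e)})$ for all $e\ge1$, which proves the second. For the third, the projection of $R$ onto the degrees congruent to $i$ modulo $q$ belongs to $D_e$, and acts on $M$ as the analogous projection. For $q$ large these operators separate the homogeneous components of any given element.
\end{proof}

\subsection*{Frobenius actions}
If $W$ is an Artinian module with a Frobenius action $\varphi$, its stable part $W_s=\bigcap_ek\,\varphi^e(W)$ is finite-dimensional and satisfies $k\,\varphi(W_s)=W_s$. We use Lyubeznik's contravariant functor $\mathscr H$ from such modules to $F$-modules, over a power series ring \cite[\S4]{Lyu97} or in the graded setting \cite[\S2]{LSW}. It has the following properties.
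\begin{enumerate}
\item[(H1)] $\mathscr H$ is exact, and $\mathscr H(W)=0$ if and only if $\varphi$ is nilpotent.
\item[(H2)] $\mathscr H(\lc^j_\m(R/I))=\lc^{n-j}_I(R)$.
\item[(H3)] The largest $F$-module quotient of $\mathscr H(W)$ supported at $\m$ is, as a $D$-module, a direct sum of $\dim_kW_s$ copies of the simple module $E$.
\item[(H4)] If $W=W_s$ is killed by $\m$, then $l_{F^e}(\mathscr H(W))$ is the greatest length of a chain of $\varphi^e$-invariant subspaces of $W$.
\end{enumerate}
For the last two, see also the proof of Theorem 4.3 and Proposition 7.2 in \cite{KMSZ}. We will also use that an injective $q$-linear endomorphism of a finite-dimensional space over an algebraically closed field has a basis of fixed vectors.

\subsection*{The Cartier operator}
Let $k$ be perfect and let $M$ be an $F$-module. For $v\in M=F(M)$, put $C(v)=v_{(p-1,\dots,p-1)}$. Then $C^e(v)=v_{(q-1,\dots,q-1)}$ in \eqref{eq:expansion}, we have $C(r^pv)=rC(v)$, and $C$ commutes with maps of $F$-modules. On $R$ it lowers degrees:
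\begin{equation}\label{eq:contract}
\deg C^e(h)\le\frac{\deg h+n}{q}-n .
\end{equation}
The use of \eqref{eq:contract} to reach a finite-dimensional space goes back to Anderson \cite{And}. Boix and Katzman \cite{BK} use it to list the ideals fixed by a $p^{-e}$-linear map.

\begin{lemma}\label{lem:points}
Let $k$ be algebraically closed and let $M=\lc^j_I(R)$. Let $Z\subseteq M$ be a subspace such that, for each $v\in M$, we have $C^e(v)\in Z$ for $e\gg0$. Then $M$ has at most $\dim_kZ$ $D$-module composition factors of codimension $n$.
\end{lemma}

\begin{proof}
Fix a composition series $(M_i)$. For each factor of codimension $n$ choose $v_i\in M_i$ whose class in $M_i/M_{i-1}$ is nonzero and is killed by a maximal ideal $(x_1-a_1,\dots,x_n-a_n)$. Let $\Delta_e=\prod_l\partial_l^{[q-1]}$. From $[x_l,\partial_l^{[t]}]=-\partial_l^{[t-1]}$ we get
\[
\prod_l(x_l-a_l)^{q-1}\,\Delta_ev_i\equiv\pm v_i\pmod{M_{i-1}}.
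\]
Hence $\Delta_ev_i\in M_i\setminus M_{i-1}$, and these elements are linearly independent. By \eqref{eq:expansion}, $\Delta_ev_i=1\otimes C^e(v_i)$. So the $C^e(v_i)$ are linearly independent too, and they lie in $Z$ for $e\gg0$.
\end{proof}

\subsection*{A uniformity lemma}
A local cohomology module may have infinitely many $D$-submodules, and we will need one finite-dimensional subspace that detects them all. The proof of (2) below adapts Gabber's construction of projective covers \cite[2.14]{Del}.

\begin{lemma}\label{lem:uniform}
Let $k$ be algebraically closed and let $L$ be a $D$-module composition factor of $M=\lc^j_I(R)$.
\begin{enumerate}
\item $\End_D(L)=k$.
\item For each $\ell\in L$ there is a finite-dimensional subspace $Z\subseteq M$ such that $\ell\in\pi(M''\cap Z)$ for every $D$-submodule $M''\subseteq M$ and every $D$-linear surjection $\pi\colon M''\to L$.
\end{enumerate}
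\end{lemma}

\begin{proof}
(1) An element $\psi\notin k$ of the division algebra $\End_D(L)$ would be transcendental over $k$. Let $K=k(t)$. Then $K\otimes_kL$ is free over the domain $K\otimes_kk(\psi)$, in which $t-\psi$ is a nonzero nonunit. So $t-\psi$ is an injective endomorphism of $K\otimes_kL$ that is not surjective. This is impossible, because $K\otimes_kL$ is a subquotient of $\lc^j_I(K\otimes_kR)$ and so has finite length over $K\otimes_kD$.

(2) Consider surjections $Q\to L$, with $Q$ a $D$-module of finite length, whose kernel is the only maximal submodule of $Q$. By (1), $\dim_k\Hom_D(Q,L')\le1$ for every simple $L'$, so $\dim_k\Hom_D(Q,M)\le l_D(M)$. Choose $Q$ for which this dimension is largest, lift $\ell$ to $v\in Q$, and put $Z=\{\psi(v):\psi\in\Hom_D(Q,M)\}$.

Given $\pi$, let $Q'$ be minimal among the submodules of $Q\times_LM''$ that map onto $L$. Then $Q'\to L$ is again a surjection of the above kind, and $Q'\to Q$ is onto. By the choice of $Q$, the injection $\Hom_D(Q,M)\to\Hom_D(Q',M)$ is bijective. Thus the projection $Q'\to M''$ factors through a map $\psi\colon Q\to M''$, and $\pi(\psi(v))=\ell$.
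\end{proof}

\section{The optimal bound in terms of degrees}\label{sec:degree}

We first reduce to ideals with $j$ generators, by the filter regular sequence argument of Nagel and Schenzel \cite{NS}.

\begin{lemma}\label{lem:reduce}
Let $k$ be infinite and let $I=(f_1,\dots,f_t)$, where $\deg f_i\le d_i$ and $d_1\ge\dots\ge d_t$. For $j\le t$ there are $g_1,\dots,g_j\in I$ with $\deg g_i\le d_i$ such that the natural $D$-linear map $\lc^j_I(R)\to\lc^j_{(g_1,\dots,g_j)}(R)$ is injective.
\end{lemma}

\begin{proof}
We choose $g_i=f_i+\sum_{l>i}c_{il}f_l$ with $c_{il}\in k$, so that every prime containing $g_1,\dots,g_i$ but not $I$ has height at least $i$. Suppose that $g_1,\dots,g_{i-1}$ have been chosen. Since $I=(g_1,\dots,g_{i-1},f_i,\dots,f_t)$, a general $g_i$ avoids each minimal prime of $(g_1,\dots,g_{i-1})$ that does not contain $I$, as required.

Let $\mathfrak g=(g_1,\dots,g_j)$ and let $\mathcal E^\bullet$ be the minimal injective resolution of $R$. Then $\mathcal E^i$ is the sum of the injective hulls of the $R/P$ with $P$ of height $i$. So the inclusion $\Gamma_I\mathcal E^\bullet\subseteq\Gamma_{\mathfrak g}\mathcal E^\bullet$ is an equality in degrees below $j$, and is therefore injective on the $j$-th cohomology.
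\end{proof}

\begin{lemma}\label{lem:top}
Let $k$ be algebraically closed, and let $g_1,\dots,g_j\in R$ have degrees at most $d_1,\dots,d_j\ge1$. Then $M=\lc^j_{(g_1,\dots,g_j)}(R)$ has at most $b_n$ $D$-module composition factors of codimension $n$, with $b_n$ as in \eqref{eq:bs}.
\end{lemma}

\begin{proof}
We may assume that $j\le n$ and $g=g_1\cdots g_j\ne0$, since otherwise $M=0$. Let $\delta=\sum d_i$. We have $M=R_g/\sum_iR_{g/g_i}$, and $C^e(h/g^a)=C^e(hg^{q-a})/g$ for $q\ge a$. By \eqref{eq:contract}, the last numerator has degree at most $\delta-n$ for $e\gg0$. Put
\[
V=R_{\le\delta-n}\Big/\sum_ig_iR_{\le\delta-d_i-n},\qquad\kappa(h)=C(g^{p-1}h).
\]
The identity $\kappa(g_ih)=g_iC((g/g_i)^{p-1}h)$ and \eqref{eq:contract} show that $\kappa$ acts on $V$. The map $V\to M$, $h\mapsto h/g$, carries $\kappa$ to $C$. By Lemma \ref{lem:points}, it suffices to show that $r=\dim_k\bigcap_e\kappa^e(V)$ is at most $b_n$. The space $V$ itself may be too large, so we deform the $g_i$ to a regular sequence.

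Let $S=k[x_0,\dots,x_n]$ and $G_i=x_0^{d_i}g_i(x_1/x_0,\dots,x_n/x_0)$, so that $V=(S/(G_1,\dots,G_j))_{\delta-n}$. Let $E'=\lc^{n+1}_{(x_0,\dots,x_n)}(S)$ be the module of inverse polynomials, with its Frobenius action $\varphi$. Let $\langle h,w\rangle$ be the coefficient of $(x_0\cdots x_n)^{-1}$ in $hw$. This pairing identifies the dual of $V$ with
\[
V^*=\{w\in E'_{-\delta-1}:G_1w=\dots=G_jw=0\}.
\]
Set $\Phi=(x_0G_1\cdots G_j)^{p-1}\varphi$. Comparing coefficients gives $\langle h,\Phi w\rangle=\langle\kappa h,w\rangle^p$. Hence $V^*$ contains $r$ linearly independent vectors fixed by $\Phi$.

Now extend scalars to $k[[\epsilon]]$, with $\varphi(\epsilon w)=\epsilon^p\varphi(w)$. Put $\widetilde G_i=G_i+\epsilon x_i^{d_i}$ and $\widetilde\Phi=(x_0\widetilde G_1\cdots\widetilde G_j)^{p-1}\varphi$. If $w\in V^*$ is fixed by $\Phi$, then $\widetilde\Phi^{e+1}w\equiv\widetilde\Phi^ew$ modulo $\epsilon^{q}$. So $\widetilde w=\lim_e\widetilde\Phi^ew$ exists in $k[[\epsilon]]\otimes_kE'_{-\delta-1}$, lifts $w$, and is fixed by $\widetilde\Phi$. The element $\widetilde G_i\widetilde w$ is divisible by $\epsilon$ and satisfies
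\[
\widetilde G_i\widetilde w=\Bigl(x_0\prod_{l\ne i}\widetilde G_l\Bigr)^{p-1}\varphi(\widetilde G_i\widetilde w).
\]
It is therefore divisible by every power of $\epsilon$, hence zero. Lifts of independent vectors are independent over $K=k((\epsilon))$, so
\[
r\le\dim_K\bigl(K[x_0,\dots,x_n]/(\widetilde G_1,\dots,\widetilde G_j)\bigr)_{\delta-n}.
\]
The forms $uG_i+x_i^{d_i}$ are a regular sequence for $u=0$. This is an open condition, so it also holds for the transcendental value $u=\epsilon^{-1}$. Since $\dim_kS_{a-n}=\binom an$ for $a\ge0$, the Koszul complex shows that the dimension above equals
\[
\sum_{B\subseteq\{1,\dots,j\}}(-1)^{j-|B|}\binom{d_B}{n}=b_n,\qquad\text{where }d_B=\sum_{i\in B}d_i.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:degree}
Let $I$ be generated by polynomials of degrees at most $d_1\ge\dots\ge d_t\ge1$, and let $1\le j\le t$. For each $s\le n$, the $D$-module $\lc^j_I(R)$ has at most $b_s$ composition factors of codimension $s$.
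\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed and, by Lemma \ref{lem:reduce}, that $t=j$. By Noether normalization, after a linear change of coordinates, $R/P$ is finite over $k[x_{s+1},\dots,x_n]$ for the associated prime $P$ of each factor of codimension $s$. Let $K$ be the algebraic closure of $k(x_{s+1},\dots,x_n)$ and let $R'=K[x_1,\dots,x_s]$.

The functor $R'\otimes_R-$ is exact and takes $D$-modules to $D(R',K)$-modules. It takes $\lc^j_I(R)$ to $\lc^j_{IR'}(R')$. If $L$ is a factor of codimension $s$ with associated prime $P$, then $R'\otimes_RL$ contains the nonzero module $R'/PR'$, which has finite length. So $R'\otimes_RL$ has a composition factor supported at a maximal ideal. Lemma \ref{lem:top}, applied to $R'$, finishes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
All these bounds are attained at once. Let $k$ be infinite and $j\le n$; for $j>n$ the bound is zero. Choose $d_1+\dots+d_j$ affine hyperplanes in general position and divide them into groups of sizes $d_1,\dots,d_j$. Let $f_i$ define the union of the $i$-th group, and let $I=(f_1,\dots,f_j)$.

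For $B\subseteq\{1,\dots,j\}$ put $f_B=\prod_{i\in B}f_i$. Any $s\le n$ distinct linear factors $\ell_1,\dots,\ell_s$ of $f_B$ give a subquotient $\lc^s_{(\ell_1,\dots,\ell_s)}(R)$ of $R_{f_B}$, and the primes $(\ell_1,\dots,\ell_s)$ are distinct. Together with the case $j=1$ of Theorem \ref{thm:degree}, this shows that $R_{f_B}$ has exactly $\binom{d_B}s$ factors of codimension $s$. Since $I$ has height $j$, the \v Cech complex on $f_1,\dots,f_j$ has cohomology only in degree $j$. So $\lc^j_I(R)$ has exactly $\sum_B(-1)^{j-|B|}\binom{d_B}s=b_s$ factors of codimension $s$.
\end{example}

\section{Formulas for the $D$-module and $F$-module length}\label{sec:formulas}

\noindent\textbf{Notation}: Until Theorem \ref{thm:affine}, the ideal $I$ is homogeneous and
\[
M=\lc^{n-j}_I(R),\qquad N=\Ext^{n-j}_R(R/I,R),\qquad H=\lc^j_\m(R/I).
\]
The surjections $R/I^{[q]}\to R/I$ induce degree-preserving maps $\beta_e\colon N\to F^e(N)$, and $M=\varinjlim F^e(N)$. The natural map $\iota\colon N\to M$ satisfies $\iota=F^e(\iota)\circ\beta_e$.

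By graded local duality, $H=\Hom_R(N,E)$, and $\varphi(w)$ is the composite of $\beta_1$ with $F(w)\colon F(N)\to F(E)=E$; this is the identification behind (H2). In particular $N_i$ is dual to $H_{-n-i}$, so $N_0$ is dual to $H_{-n}$. We write $\perp$ for annihilators. If $N'\subseteq N$ is a graded submodule and $X=N'^\perp$, then the dual of $N\to F^e(N/N')$ is the map $F^e(X)\to H$ induced by $\varphi^e$. Therefore
\begin{equation}\label{eq:dual}
\bigl(\beta_e^{-1}F^e(N')\bigr)^\perp=R\,\varphi^e(X).
\end{equation}
For a graded submodule $M'\subseteq M$, define
\[
X(M')=(\iota^{-1}M')^\perp\subseteq H,\qquad U(M')=X(M')_{-n}.
\]
By \eqref{eq:dual}, $X(F^eM')=R\,\varphi^e(X(M'))$. We call $M'$ \emph{saturated} if $\Gamma_\m(M/M')=0$. The \emph{saturation} of $M'$ is the preimage of $\Gamma_\m(M/M')$. Saturation commutes with $F$ and with extension of $k$, and it preserves $D$-submodules.

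A monomial of degree greater than $n(p-1)$ is divisible by some $x_i^p$. By induction on $a$, this gives
\begin{equation}\label{eq:skoda}
R_{pa-n}=R_{n(p-1)}\,\{r^p:r\in R_{a-n}\}\qquad(a\ge n).
\end{equation}
It follows that $T^e(U)=R_{n(q-1)}\varphi^e(U)$ for $U\subseteq H_{-n}$. This is the pigeonhole argument behind Skoda's theorem for test ideals \cite{BMS}, and the next two lemmas are close in spirit to the global generation results of \cite{Sch}.

\begin{lemma}\label{lem:degrees}
Let $k$ be perfect, let $M'\subseteq M$ be a $D$-submodule, and let $X=X(M')$.
\begin{enumerate}
\item $X_{-i}=R_{i'-i}X_{-i'}$ whenever $1\le i\le i'$.
\item $U(FM')=T(U(M'))$.
\item $U(M')$ does not change when $M'$ is replaced by its saturation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $q\ge i'$. By Lemma \ref{lem:lattice}, $X=R\,\varphi^e(Y)$ for a graded submodule $Y$ of $H$. Then $X_{-i}=\sum_{a\ge1}R_{qa-i}\varphi^e(Y_{-a})$, and likewise for $i'$. Now use $R_{qa-i}=R_{i'-i}R_{qa-i'}$.

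(2) We have $U(FM')=\sum_{a\ge1}R_{pa-n}\varphi(X_{-a})$. The term with $a=n$ is $T(U(M'))$. It contains the terms with $a<n$ by (1), and those with $a>n$ by \eqref{eq:skoda}.

(3) Saturation changes $\iota^{-1}M'$ by a module of finite length. So it does not change $X_{-i'}$ for $i'\gg0$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:key}
Let $k$ be algebraically closed and let $M'\subsetneq M''$ be $D$-submodules of $M$. There is a homogeneous $v\in N$ of degree at most $0$ with $\iota(v)\in M''\setminus M'$. If $M''/M'$ is $x_1$-power torsion, then $v$ can be chosen of degree at most $-1$ and with $x_1\iota(v)\in M'$.
\end{lemma}

\begin{proof}
In each composition factor $L$ of $M$ choose $\ell_L\ne0$, killed by $x_1$ if $L$ is $x_1$-power torsion. Let $Z$ be the sum of the corresponding spaces from Lemma \ref{lem:uniform}(2). Fix $e$ so large that $Z\subseteq F^e(\iota N)$ and $Z$ lies in degrees at most $q-2$.

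We may assume that $M''/M'$ is simple. By Lemma \ref{lem:lattice}, $F^eM''/F^eM'$ is simple too, so it is isomorphic to some $L$. Choose $z\in Z\cap F^eM''$ mapping to $\ell_L$, and write $z=\sum x^\alpha\otimes z_\alpha$ as in \eqref{eq:expansion}. Each $z_\alpha$ belongs to $M''\cap\iota(N)$ and lies in degrees at most $(q-2-|\alpha|)/q<1$. Some $z_\alpha$ is not in $M'$. A suitable homogeneous component of it gives the first assertion.

If $M''/M'$ is $x_1$-power torsion, so is $L\cong F^e(M''/M')$, and thus $x_1z\in F^eM'$. By uniqueness in \eqref{eq:expansion}, we have $z_\alpha\in M'$ when $\alpha_1<q-1$, and $x_1z_\alpha\in M'$ when $\alpha_1=q-1$. So the $z_\alpha$ found above has $\alpha_1=q-1$, and it lies in negative degrees.
\end{proof}

\begin{proposition}\label{prop:bijection}
Let $k$ be any field of characteristic $p$.
\begin{enumerate}
\item The map $M'\mapsto U(M')$ is an anti-isomorphism from the ordered set of saturated $D$-submodules of $M$ onto that of persistent subspaces of $H_{-n}$. It carries $F$ to $T$.
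\item Let $n\ge2$, let $M'$ be a saturated $D$-submodule, and let $U=U(M')$. Then $x_1$ is a nonzerodivisor on $M/M'$ if and only if $x_1U=R_1U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $k$ is algebraically closed.

(1) By Lemmas \ref{lem:lattice} and \ref{lem:degrees}(2), the map carries $F$ to $T$, and each $U(M')$ is persistent. It clearly reverses inclusions. Suppose that $M'$ is saturated and $M''\not\subseteq M'$. Lemma \ref{lem:key}, applied to $M'\cap M''\subsetneq M''$, gives a homogeneous $v\in\iota^{-1}M''\setminus\iota^{-1}M'$ of degree at most $0$. Since $M'$ is saturated, some monomial multiple of $v$ of degree $0$ is still outside $\iota^{-1}M'$. Hence $U(M')\not\subseteq U(M'')$.

It remains to prove surjectivity. Let $U$ be persistent, with annihilator $U^\perp\subseteq N_0$, and put $M_U=D\cdot\iota(U^\perp)$. By Lemma \ref{lem:degrees}(3), it is enough to show that $(\iota^{-1}M_U)_0=U^\perp$. One inclusion is clear. For the other, let $v\in N_0$ with $\iota(v)\in M_U$. A relation in a direct limit holds at a finite stage, so
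\[
\beta_e(v)\in D_e\cdot\beta_e(U^\perp)\qquad\text{for some }e.
\]
Write $U=T^e(U')$ and let $N'=(RU')^\perp$. The part of degree $-n$ of $R\,\varphi^e(RU')$ is $R_{n(q-1)}\varphi^e(U')=U$. So \eqref{eq:dual} gives $(\beta_e^{-1}F^e(N'))_0=U^\perp$. The $D_e$-module $F^e(N')$ therefore contains $\beta_e(U^\perp)$, hence $\beta_e(v)$. It follows that $v\in U^\perp$.

(2) Let $\overline N=N/\iota^{-1}M'\subseteq M/M'$. By Lemma \ref{lem:degrees}(1), $R_1U=X(M')_{-n+1}$. By duality, $x_1U=R_1U$ if and only if $x_1\colon\overline N_{-1}\to\overline N_0$ is injective. This holds if $x_1$ is a nonzerodivisor on $M/M'$. Otherwise, apply Lemma \ref{lem:key} with $M''/M'=\Gamma_{(x_1)}(M/M')$. It gives a nonzero homogeneous element of $\overline N$ of degree at most $-1$ that is killed by $x_1$. Since $M'$ is saturated, this element has a nonzero multiple of degree $-1$.

Now let $k$ be arbitrary. The operations $U(-)$, $F$, $T$, $U\mapsto M_U$ and saturation all commute with extension of scalars to $\overline k$. So the bijection and its inverse descend to $k$, and so do the remaining assertions.
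\end{proof}

\begin{theorem}\label{thm:graded}
For any field $k$ of characteristic $p$ and any $e\ge1$,
\[
l_D(M)=\dim_kH_s+\lambda(H_{-n}),\qquad l_{F^e}(M)=\lambda_e(H_0)+\lambda_e(H_{-n}).
\]
In each formula the first term counts the composition factors supported at $\m$.
\end{theorem}

\begin{proof}
Two nested submodules have the same saturation exactly when their quotient is supported at $\m$. So in either category, the number of composition factors not supported at $\m$ is the greatest length of a chain of saturated submodules. A subspace fixed by $T^e$ is persistent. By Proposition \ref{prop:bijection}(1), these numbers are $\lambda(H_{-n})$ and $\lambda_e(H_{-n})$ respectively.

The count at $\m$ is essentially \cite[Theorem 2.9]{LSW}; we include a proof. Since $\varphi$ multiplies degrees by $p$, we have $H_s\subseteq H_0$. The submodule $RH_s$ has finite length, and $\varphi$ is nilpotent on its part of positive degree. By (H1) and (H2), there is a surjection $M\to\mathscr H(H_s)$, where $H_s$ is regarded as the quotient of $RH_s$ by that part. The subspaces of $H_0$ fixed by $T^e$ are the $\varphi^e$-invariant subspaces of $H_s$. So by (H3) and (H4), $\mathscr H(H_s)$ has $D$-module length $\dim_kH_s$ and $F^e$-module length $\lambda_e(H_0)$. It remains to see that the kernel of this surjection has no composition factor supported at $\m$. For this it suffices to show, over $\overline k$, that $M$ has at most $\dim H_s$ $D$-module factors of codimension $n$.

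For $v\in N$, let $C_N(v)$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in the expansion \eqref{eq:expansion} of $\beta_1(v)$. Then $C\circ\iota=\iota\circ C_N$. Every element of $M$ lies in some $F^e(\iota N)$, and is then sent into $\iota(N)$ by $C^e$. The map $C_N$ sends $N_{i-n}$ to $N_{i/p-n}$, so its iterates eventually kill each homogeneous element of degree other than $-n$. For $v\in N_{-n}$ and $w\in H_0$, the description of $\varphi$ above gives $\langle v,\varphi w\rangle=\langle C_Nv,w\rangle^p$. Hence $Z=\bigcap_eC_N^e(N_{-n})$ has dimension $\dim H_s$. Now apply Lemma \ref{lem:points} to $\iota(Z)$.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $I\subseteq R$ be any ideal, and let $J\subseteq S=k[x_0,\dots,x_n]$ be a homogeneous ideal that becomes $I$ on setting $x_0=1$. The lattice of $D$-submodules of $\lc^{n-j}_I(R)$ is anti-isomorphic to the ordered set of persistent subspaces $U\subseteq\lc^{j+1}_\n(S/J)_{-n-1}$ with $x_0U=S_1U$. Here $T(U)=S_{(n+1)(p-1)}\varphi(U)$, and the anti-isomorphism carries $F$ to $T$.
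\end{theorem}

\begin{proof}
Let $M=\lc^{n-j}_J(S)$, so that $(M_{x_0})_0=\lc^{n-j}_I(R)$. Consider the graded $S$-submodules $M'\subseteq M$ such that $x_0$ is a nonzerodivisor on $M/M'$. They are saturated, and $M'\mapsto(M'_{x_0})_0$ identifies them with the $R$-submodules of $\lc^{n-j}_I(R)$. This identification commutes with $F$ and with extension of $k$. Moreover $x_0$ is a nonzerodivisor on $M/M'$ if and only if it is one on $M/FM'$, since $F$ is faithful and commutes with $\Gamma_{(x_0)}$. By Lemma \ref{lem:lattice}, applied over $\overline k$, the identification therefore matches $D(S,k)$-submodules with $D(R,k)$-submodules. Now apply Proposition \ref{prop:bijection} to $S$, with $x_0$ in the role of $x_1$.
\end{proof}

Part (1) of the next corollary was proved, as an equality of lengths, for an isolated non-$F$-rational point in \cite[Proposition 7.7]{KMSZ}. Part (2) is Blickle's comparison theorem \cite{Bli} with an explicit exponent, and we follow his argument.

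\begin{corollary}\label{cor:fields}
Let $I\subseteq R$ be any ideal and let $M=\lc^{n-j}_I(R)$.
\begin{enumerate}
\item If $k$ is finite, there is an $e$ such that every $D$-submodule of $M$ is an $F^e$-submodule.
\item If $k$ is algebraically closed and $h=\dim_k\lc^{j+1}_\n(S/J)_{-n-1}$, then $l_D(M)=l_{F^e}(M)$ for $e=h!$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{thm:affine} the set of $D$-submodules is finite, and $F$ acts on it injectively.

(2) Let $L$ be an $F$-module composition factor of $M$. By Lemma \ref{lem:lattice}, its $D$-module socle is fixed by $F$, so $L$ is semisimple over $D$. It has at most $l_D(M)\le h$ isotypic components. Since $F$ is also a functor on $D$-modules, it permutes them, and so $F^e$ fixes each one. Let $L'$ be such a component and $L_0\subseteq L'$ a simple submodule. Choose a $D$-linear isomorphism $\tau\colon L_0\to F^e(L_0)$. Then $\psi\mapsto F^e(\psi)\circ\tau$ is an injective $q$-linear endomorphism of $\Hom_D(L_0,L')$, which is finite-dimensional by Lemma \ref{lem:uniform}(1). The images of a basis of fixed vectors are $F^e$-submodules, are simple over $D$, and span $L'$.
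\end{proof}

\begin{remark}\label{rem:local}
Over a power series ring, no finite jet of the equations determines the length in general. In $R=k[[x,y,z]]$, the module $\lc^1_{xy}(R)$ has length $3$. For every $a\ge1$, however, $R/(xy+z^a)$ is an $F$-rational domain, so $\lc^1_{xy+z^a}(R)$ is simple by \eqref{eq:KMSZ}.
\end{remark}

\section{Length vs.\ Frobenius stable parts}\label{sec:examples}

We glue two regular rings along a finite cover of degree $p$. The stable parts will see only the degree of the cover, while the length sees each component of its branch locus.

Let $A_0=k[[x,w_1,\dots,w_r]]$ with $r\ge0$. Let $g\ne0$ be a nonunit of $A_0$ with distinct irreducible factors $g_1,\dots,g_\nu$, and put
\[
B_0=A_0[z]/(z^p-gz-x).
\]
This ring is regular. It is free over $A_0$ with basis $1,z,\dots,z^{p-1}$, and the extension of fraction fields is separable. Define
\[
\widetilde A=B_0[[y]]\times A_0[[y]],\qquad A'=\{(u,v)\in\widetilde A:u|_{y=0}=v|_{y=0}\}.
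\]
The ring $A'$ is generated topologically over $A_0$ by $(0,y)$ and the elements $(yz^i,0)$ with $0\le i<p$. The map $(u,v)\mapsto(u-v)|_{y=0}$ gives an exact sequence of finite $A'$-modules, compatible with Frobenius:
\begin{equation}\label{eq:glue}
0\longrightarrow A'\longrightarrow\widetilde A\longrightarrow B_0\longrightarrow0 .
\end{equation}
Here $A'$ acts on $B_0$ through its quotient $A_0$. In the \emph{local case} we put $A=A'$.

In the \emph{graded case} we use polynomials in place of power series, and take for $g$ a form of degree $(p-1)p^b$ in $w_1,\dots,w_r$. We assign the weights
\[
\deg w_i=\deg y=1,\qquad\deg z=p^b,\qquad\deg x=\rho=p^{b+1},
\]
and let $A$ be the $\rho$-th Veronese subring of $A'$. The ring $A'$ is spanned by products of a power of $x$, elements of degree one, and at most one element $(yz^i,0)$ with $i<p$, whose degree is at most $\rho$. Hence $A$ is generated by $A'_\rho$, and so is standard graded.

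In both cases $A$ is a direct summand of $A'$ and contains the $p^e$-th powers of all elements of $A'$ for some $e$. By \eqref{eq:glue}, $A$ is reduced and Cohen--Macaulay of dimension $d=r+2$, with two minimal primes. Write $A=R/I$, with $R$ a power series ring or a standard graded polynomial ring accordingly.

\begin{theorem}\label{thm:example}
The non-$F$-rational locus of $A$ has dimension at most $r+1$, and
\[
\sigma_\m=0,\qquad\sum_P\sigma_P=p+2,\qquad l_D(\lc^{n-d}_I(R))\ge l_F(\lc^{n-d}_I(R))\ge p+2+\nu .
\]
\end{theorem}

\begin{proof}
Let $P_0$ be the kernel of $A\to A_0$, a prime of height one. Outside $V(P_0)$, the ring $A$ agrees with $\widetilde A$ or with its Veronese subring. These are direct summands of regular rings, which proves the first assertion.

Each minimal prime has $\sigma_P=1$. Let $P$ have height $h\ge1$. The module $\lc^h_P(A_P)$ is a submodule of $\lc^h_P(A'_P)$ that contains the image of a power of Frobenius, so the two have the same stable part. From \eqref{eq:glue} we obtain
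\begin{equation}\label{eq:lc}
0\to\lc^{h-1}_P((B_0)_P)\to\lc^h_P(A'_P)\to\lc^h_P(\widetilde A_P)\to0 .
\end{equation}
The outer terms are direct sums of top local cohomology modules of regular local rings, of dimensions $h-1$ and $h$. In such a module the annihilator of $\varphi^e(w)$ is the $q$-th Frobenius power of the annihilator of $w$. So if the dimension is positive, there is no nonzero $\varphi$-invariant submodule of finite length. It follows that $\sigma_P=0$ unless $P=P_0$. For $P=P_0$ the stable part is that of the left term, the fraction field of $B_0$. It is the separable closure of $\kappa(P_0)$ in that field, so $\sigma_{P_0}=p$.

By (H1) and (H2), it remains to find a chain of $\varphi$-invariant submodules of $\lc^d_\m(A)$ with at least $p+2+\nu$ non-nilpotent quotients. It is enough to do so for $\lc^d_\m(A')$. Indeed, in the graded case our chain will be graded, and passing to the $\rho$-th Veronese part preserves non-nilpotence because $\rho$ is a power of $p$. Recall that the top local cohomology module of a ring is generated by the image of Frobenius, so it is not nilpotent.

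Take $P=\m$ in \eqref{eq:lc}. The right term supplies two non-nilpotent quotients. For the left term, filter $B_0$ by the submodules $\sum_{l\le i}A_0z^l$, for $0\le i<p$. Since $(z^i)^p=(gz+x)^i$, these are invariant under Frobenius, and the $i$-th quotient is $A_0$ with the action $a\mapsto g^ia^p$. So $\lc^{d-1}_\m(B_0)$ has a filtration with quotients
\[
\bigl(\lc^{d-1}_\m(A_0),\,g^i\varphi\bigr),\qquad0\le i<p .
\]
None of them is nilpotent, because $g$ acts surjectively on $\lc^{d-1}_\m(A_0)$. The last one is $\lc^{d-1}_\m(gA_0)$ with its natural action, and it fits into an exact sequence
\[
0\to\lc^{d-2}_\m(A_0/gA_0)\to\lc^{d-1}_\m(gA_0)\to\lc^{d-1}_\m(A_0)\to0 .
\]
Finally, $\lc^{d-2}_\m(A_0/gA_0)$ maps onto $\bigoplus_{l=1}^\nu\lc^{d-2}_\m(A_0/g_lA_0)$. This supplies $\nu$ further non-nilpotent quotients.
\end{proof}

To deduce Theorem \ref{intro:example}, take $r=1$ and $g=\prod_{l=1}^\nu(w_1-x^l)$ in the local case. In the graded case take $r=2$ and, for $b$ large, a form $g$ with at least $\nu$ distinct irreducible factors.

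The smallest instances show that both restrictions in \cite[Theorem 4.8]{KMSZ} are needed. The choice $r=0$, $g=x$ violates that bound for a complete local ring whose non-$F$-rational locus has dimension at most one. The choice $r=1$, $g=w_1^{p-1}$ violates it for a standard graded ring whose locus has dimension at most two. Since $\sigma_\m=0$, each also gives a negative answer to \cite[Question 2.2.3]{HW}.

\begin{corollary}\label{cor:question}
Let $A=R/I$ be the local ring above with $r=0$ and $g=x$. If $M'\subseteq\lc^{n-2}_I(R)$ is an $F$-submodule whose quotient is supported at $\m$, then $M'$ has a composition factor supported at $\m$.
\end{corollary}

\begin{proof}
Since $\sigma_\m=0$, (H3) forces $M'=\lc^{n-2}_I(R)$. The proof of Theorem \ref{thm:example} shows that $\lc^0_\m(A_0/xA_0)=k$, with its Frobenius action, is a subquotient of $\lc^2_\m(A)$. So $\mathscr H(k)=E$ is a composition factor of $M'$.
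\end{proof}

\end{document}
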